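\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\CC}{\operatorname{CC}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\crk}{\operatorname{crk}}
\newcommand{\cross}{\operatorname{cr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
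\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\symd}{\mathbin{\triangle}}

\title{Cuts, buildings and free factor complexes:\\ A short proof of sphericity for Out(RAAGs)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Br\"uck associated a coset complex of parabolic subgroups to every relative outer automorphism group $O$ of a right-angled Artin group and proved that it is homotopy equivalent to a wedge of spheres of dimension $\rk(O)-1$. We give a short proof of this theorem and of the Cohen--Macaulay property. We show that the complex is isomorphic to a join of Tits buildings and relative free factor complexes, and we deduce sphericity of the latter from a surgery on almost invariant sets and linear algebra over $\mathbb{F}_2$. Neither Outer space nor the decomposition sequence of Day--Wade is used.
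\end{abstract}

\section{Introduction}

The right-angled Artin group (RAAG) $A_\Gamma$ of a finite simplicial graph $\Gamma$ has one generator for each vertex and one commutation relation for each edge. The two extreme cases are $\ZZ^n$ and $F_n$, and in both of them the outer automorphism group acts on a well-known complex. For $\GL_n(\ZZ)$, this is the Tits building of $\QQ^n$. For $\Out(F_n)$, it is the complex of conjugacy classes of free factors. Both have the homotopy type of a wedge of $(n-2)$-spheres, by the Solomon--Tits Theorem \cite{Sol} and by work of Br\"uck--Gupta \cite{BG}, respectively.

Br\"uck \cite{Bru} found a common generalisation. Let $O=\Out^0(A_\Gamma;\mcG,\mcH^t)$ be a relative outer automorphism group in the sense of Day--Wade \cite{DW}; the pure outer automorphism group $\Out^0(A_\Gamma)$ is the case $\mcG=\mcH=\emptyset$. The group $O$ determines an equivalence relation on the vertices of $\Gamma$, and each class $c$ contributes $|c|-1$ \emph{maximal standard parabolic subgroups} (the definitions are in Section~\ref{sec:parabolics}). These form a family $\mcP(O)$ whose size is the \emph{rank} $\rk(O)$. The \emph{coset complex} $\CC(O,\mcP(O))$ has the left cosets of the members of $\mcP(O)$ as its vertices, and a set of cosets spans a simplex if they have an element in common. The purpose of this article is to give a simpler proof of the main result of \cite{Bru}, in its general relative form.

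\begin{thmAlph}[{Br\"uck \cite[Theorem A and Section 6.3]{Bru}}]\label{thm:A}
The complex $\CC(O,\mcP(O))$ is homotopy equivalent to a wedge of spheres of dimension $\rk(O)-1$.
\end{thmAlph}

The original proof, which to our knowledge is the only one so far, has two parts. The first is an induction along the decomposition sequence of Day--Wade. It needs their generating sets, their description of the images of restriction maps, and a theorem on coset complexes of group extensions. It ends with a homotopy equivalence to a join of buildings and relative free factor complexes. We replace the induction by a direct construction, which also gives a sharper statement.

\begin{thmAlph}\label{thm:B}
The complex $\CC(O,\mcP(O))$ is $O$-equivariantly isomorphic to a join of complexes $X_c$, one for each class $c$ with $|c|\geq 2$. Each $X_c$ is a Tits building or a relative free factor complex of dimension $|c|-2$.
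\end{thmAlph}

The reason is that enough automorphisms of the group underlying $X_c$ extend to $A_\Gamma$ by an explicit formula, and these extensions lie in the parabolic subgroups of all other classes.

The second part of the original proof treats relative free factor complexes. Following \cite{BG}, it uses contractibility of the Outer space of a free product \cite{GL}, two further arguments with Skora's folding paths, and a study of posets of subgraphs. We prove what is needed without any of these.

\begin{thmAlph}\label{thm:C}
Let $A=F_n\ast A_1\ast\dots\ast A_k$ be finitely generated and torsion-free, with $n\geq2$. Then the free factor complex of $A$ relative to $\{A_1,\dots,A_k\}$ is homotopy equivalent to a wedge of $(n-2)$-spheres.
\end{thmAlph}

Here the idea is to encode free splittings by subsets of $A$, called cuts. Each cut has a class in $\operatorname{Hom}(A,\mathbb{F}_2)$. Two cuts that cross can be simplified by splitting one of them into two pieces, and the classes of the pieces add up to the original class. This implies that the complex of systems of cuts with linearly independent classes is highly connected. The free factor complex is a homotopy retract of a skeleton of this complex.

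Apart from standard poset topology, Bass--Serre theory and Dunwoody's construction of a tree from nested sets, we quote a single result: the description of $\Out^0(A_\Gamma)$ as a stabiliser of special subgroups \cite[Proposition 3.3]{DW}.

\paragraph{Earlier work}
Several of the ideas below have a history. Our complex of independent systems is an algebraic version of the complex of non-separating sphere systems. Hatcher--Vogtmann \cite{HV} used that complex, and its map to the poset of free factors, to prove the $\operatorname{Aut}(F_n)$-analogue of Theorem~\ref{thm:C}. Their argument relies on normal forms for spheres, an induction over punctured $3$-manifolds and a spectral sequence. Our surgery is modelled on Hatcher's surgery of spheres \cite{Hat}, applied to one vertex of a finite set at a time as in the work of Hensel--Osajda--Przytycki \cite{HOP}. Counting crossings of corners is a standard device from the theory of structure trees, see Kr\"on \cite{Kro}. Comparing two posets through a poset of pairs is the strategy of \cite{BG,Bru} and of the later article \cite{BP}. Finally, the factors $X_c$ are the base cases identified in \cite[Section 6.2.2]{Bru}, and the isomorphism of Theorem~\ref{thm:B} was observed for some examples in \cite[Section 7.2]{Bru}.

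\paragraph{Structure of the article}
Section~\ref{sec:top} collects the topological tools. Section~\ref{sec:cuts} introduces cuts and contains the main connectivity argument, from which we deduce Theorem~\ref{thm:C} in Section~\ref{sec:base}. RAAGs first appear in Section~\ref{sec:raag}, which does not depend on Section~\ref{sec:cuts}. In Section~\ref{sec:proof}, we prove Theorems~\ref{thm:A} and~\ref{thm:B} and the Cohen--Macaulay property. Section~\ref{sec:closing} contains two closing comments.

\section{Preliminaries on poset topology}\label{sec:top}

We identify a poset with the realisation of its order complex, and a simplicial complex with the poset of its non-empty simplices. A space is \emph{$d$-spherical} if it is homotopy equivalent to a (possibly trivial) wedge of $d$-spheres; the empty space is $(-1)$-spherical. Being $(-1)$-connected means being non-empty, and every space is $k$-connected for $k\leq-2$. A $(d-1)$-connected complex of dimension at most $d$ is $d$-spherical. The join of a $d$-spherical and an $e$-spherical complex is $(d+e+1)$-spherical.

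\subsection{Fibres and carriers}

\begin{lemma}[{\cite[1.3, 1.6 and 7.6]{Qui}}]\label{lem:quillen}
Let $f,g\colon P\to Q$ be order-preserving maps.
\begin{enumerate}
\item If $f(x)\leq g(x)$ for all $x$, then $f$ and $g$ are homotopic relative to the subposet on which they agree.
\item If $f^{-1}(Q_{\geq y})$ is contractible for all $y\in Q$, then $f$ is a homotopy equivalence.
\item If $f^{-1}(Q_{\leq y})$ is $k$-connected for all $y\in Q$, then $P$ is $k$-connected if and only if $Q$ is.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[Lemma 10.1]{Bjo}}]\label{lem:carrier}
Assign to each simplex $\sigma$ of a simplicial complex $X$ a subspace $C(\sigma)$ of a space $Y$, such that $C(\sigma)\subseteq C(\tau)$ for $\sigma\subseteq\tau$. If each $C(\sigma)$ is $(\dim\sigma-1)$-connected, there is a map $X\to Y$ sending each $\sigma$ into $C(\sigma)$. If each $C(\sigma)$ is contractible, any two such maps are homotopic.
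\end{lemma}

\subsection{Two connectivity criteria}

The first criterion is a well-known property of matroids.

\begin{lemma}\label{lem:matroid}
Let $(w_i)_{i\in I}$ be a family of vectors whose span has dimension at least $m$. Then the complex of finite subsets of $I$ that index linearly independent vectors is $(m-2)$-connected.
\end{lemma}
\begin{proof}
We may discard zero vectors and, by compactness, assume that $I$ is finite. We use induction on $|I|$; there is nothing to show for $m\leq0$. If the whole family is independent, the complex is a simplex. Otherwise, some $w_i$ lies in the span of the others, and the subcomplex belonging to $I\setminus\{i\}$ is $(m-2)$-connected. The whole complex is obtained from it by coning off the link of $i$. This link is the complex associated to the other vectors modulo $w_i$, so it is $(m-3)$-connected. The claim follows.
\end{proof}

The second one is in the spirit of \cite[Theorem 9.1]{Qui}, but needs no information about the intervals of $P$.

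\begin{lemma}\label{lem:retract}
Let $P$ be a poset with a strictly decreasing function $\crk\colon P\to\{1,\dots,n-1\}$. Let $Y$ be an $(n-3)$-connected simplicial complex and $f\colon Y\to P$ an order-reversing map. If the subcomplex $Y_x\coloneqq\{\sigma\in Y\mid f(\sigma)\geq x\}$ is $(\crk x-2)$-connected for all $x\in P$, then $P$ is $(n-2)$-spherical.
\end{lemma}
\begin{proof}
For a chain $x_0<\dots<x_l$, we have $\crk x_0\geq l+1$, so $Y_{x_0}$ is $(l-1)$-connected. By Lemma~\ref{lem:carrier}, there is a map $g\colon P\to Y$ that sends each such chain into $Y_{x_0}$. Both $f\circ g$ and the identity send the chain into the cone $P_{\geq x_0}$, so they are homotopic. Hence $P$ is a homotopy retract of $Y$ and thus $(n-3)$-connected. Its dimension is at most $n-2$.
\end{proof}

\section{Systems of cuts}\label{sec:cuts}

\paragraph{Standing assumptions}
In this section, $A$ is a finitely generated torsion-free group and $\mcA$ is an arbitrary family of subgroups of $A$.

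\subsection{Definitions and basic properties}

The \emph{sides} of a subset $U\subseteq A$ are $U$ and its complement $U^*$. The \emph{corners} of two subsets $U$ and $H$ are the four intersections of a side of $U$ with a side of $H$. We say that $U$ and $H$ \emph{cross} if all corners are non-empty. Otherwise they are \emph{nested}; equivalently, a side of one is contained in a side of the other.

\begin{lemma}\label{lem:corner}
If $U$ and $H$ cross and $V$ is nested with both, then a side of $V$ lies in a corner of $U$ and $H$. In particular, $V$ is nested with all four corners.
\end{lemma}
\begin{proof}
Some side of $V$ lies in a side $U'$ of $U$, and some side of $V$ lies in a side $H'$ of $H$. If these were opposite sides of $V$, then $U'\cup H'=A$ and one corner would be empty. So the same side of $V$ lies in $U'\cap H'$.
\end{proof}

For $U\subseteq A$ and $a\in A$, let $\ell_U(a)\coloneqq|U\symd Ua|$ be the size of the symmetric difference. The set $U$ is \emph{almost invariant} if $\ell_U(a)$ is finite for all $a$. We have $\ell_U(a^{-1})=\ell_U(a)$, and $\ell_U$ does not change if $U$ is replaced by $U^*$ or by a left translate $gU$. The identity $U\symd Uab=(U\symd Ua)b\symd(U\symd Ub)$ shows that $\ell_U$ is subadditive and that, for almost invariant $U$,
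\[
\chi_U\colon A\to\mathbb{F}_2,\qquad a\mapsto\ell_U(a)\bmod 2
\]
is a homomorphism. If $U$ is the disjoint union of almost invariant sets $U_+$ and $U_-$, then $\chi_U=\chi_{U_+}+\chi_{U_-}$.

\begin{definition}
A \emph{cut} (relative to $\mcA$) is an almost invariant set $U\neq\emptyset,A$ such that $U$ is nested with all its left translates and $\ell_U$ is bounded on each member of $\mcA$. Its \emph{orbit} $[U]$ is the set of all sides of all left translates of $U$. A \emph{system} is a finite set $\tau$ of orbits such that all cuts occurring in these orbits are pairwise nested. The \emph{rank} of $\tau$ is the dimension of the span of the classes $\chi_U$ with $[U]\in\tau$.
\end{definition}

The following facts are standard.

\begin{lemma}\label{lem:finite}
Let $U$ and $H$ be cuts.
\begin{enumerate}
\item If $gU$ is a side of $U$, then $g=1$.
\item There are only finitely many $g\in A$ such that $gH$ crosses $U$.
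\end{enumerate}
\end{lemma}
\begin{proof}
Consider the Cayley graph of $A$ for a finite generating set, with $A$ acting on the left. The set $\delta U$ of edges with exactly one endpoint in $U$ is finite and non-empty. If $gU$ is a side of $U$, then $g$ permutes the endpoints of these edges, so it has finite order and is trivial.

For the second claim, choose finite connected subgraphs $C\supseteq\delta U$ and $D\supseteq\delta H$. For all but finitely many $g$, the graphs $C$ and $gD$ are disjoint. As they are connected, some side $U'$ of $U$ then misses $gD$ and some side $H'$ of $gH$ misses $C$. An edge leaving $U'\cap H'$ would belong to $\delta U$ and meet $H'$, or belong to $\delta(gH)$ and meet $U'$. There is no such edge, so $U'\cap H'=\emptyset$.
\end{proof}

\subsection{Surgery}

Fix a cut $H$. For a cut $V$, let $\cross(V)$ be the number of $g\in A$ such that $gH$ crosses $V$. This number is finite and depends only on $[V]$.

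Let $\mcK$ be a finite set of orbits, and call a cut a \emph{$\mcK$-cut} if its orbit lies in $\mcK$. By Lemma~\ref{lem:finite}, only finitely many $\mcK$-cuts cross $H$.

\begin{lemma}\label{lem:surgery}
Let $U$ be minimal with respect to inclusion among the $\mcK$-cuts that cross $H$. Set $U_+\coloneqq U\cap H$ and $U_-\coloneqq U\cap H^*$. Then:
\begin{enumerate}
\item Every $\mcK$-cut that is nested with $U$ is nested with $U_+$ and $U_-$.
\item The sets $U_+$ and $U_-$ are cuts, and $\{[U_+],[U_-]\}$ is a system.
\item We have $\cross(U_\pm)<\cross(U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first observe that
\begin{equation}\label{eq:inside}
\text{every $\mcK$-cut $V\subsetneq U$ is contained in $U_+$ or in $U_-$.}
\end{equation}
Indeed, $V$ is nested with $H$ by minimality, so one of its sides lies in a corner of $U$ and $H$ by Lemma~\ref{lem:corner}. This side is not $V^*$, because $V^*$ contains $U^*$.

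If a $\mcK$-cut is nested with $U$, then one of its sides is disjoint from $U$, equal to $U$ or strictly contained in $U$. Together with \eqref{eq:inside}, this gives the first claim.

For the second claim, note that $U_\pm\neq\emptyset,A$ and $\ell_{U_\pm}\leq\ell_U+\ell_H$. It remains to show that for all $g\in A$, each of $U_+,U_-$ is nested with each of $gU_+,gU_-$. This is clear if $g=1$ or $gU\cap U=\emptyset$. Otherwise, as $U$ is nested with $gU$, Lemma~\ref{lem:finite} leaves the cases $gU\subsetneq U$, $U\subsetneq gU$ and $gU^*\subsetneq U$. In the first case, $gU$ lies in $U_+$ or $U_-$ by \eqref{eq:inside} and we are done. The second case is the first one for $g^{-1}$.

In the third case, we also have $g^{-1}U^*\subsetneq U$. By \eqref{eq:inside}, there are a side $H_1$ of $H$ and a side $H_2$ of $gH$ with
\[
gU^*\subseteq H_1\qquad\text{and}\qquad U^*\subseteq H_2 .
\]
Now $U^*$ meets both sides of $H$ and $gU^*$ meets both sides of $gH$. So the three corners $H_1\cap H_2$, $H_1^*\cap H_2$ and $H_1\cap H_2^*$ are non-empty. As $H$ and $gH$ are nested, the fourth one is empty, that is, $H_1^*\subseteq H_2$. It follows that
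\[
U\cap H_1^*\ \subseteq\ (U\cap H_1)^*\ =\ U^*\cup H_1^*\ \subseteq\ gU\cap H_2 .
\]
Thus each of $U_+,U_-$ has a side contained in $gU\cap H_2$. This set is one of $gU_+,gU_-$ and is disjoint from the other, which proves the second claim.

Finally, a translate $gH$ that is nested with $U$ is nested with $U_\pm$ by Lemma~\ref{lem:corner}, and $H$ itself crosses $U$ but not $U_\pm$. This gives the third claim.
\end{proof}

Fix $m\geq1$. For a system $\rho$, let $\mcS(\rho)$ be the poset of all systems of rank at least $m$ that contain $\rho$, ordered by inclusion.

\begin{proposition}\label{prop:contractible}
If there is a system of rank at least $m$, then $\mcS(\rho)$ is contractible for every system $\rho$.
\end{proposition}
\begin{proof}
We show that if $\rho'=\rho\cup\{[H]\}$ is a system, then the inclusion $\mcS(\rho')\hookrightarrow\mcS(\rho)$ is a homotopy equivalence. This suffices: it implies that all $\mcS(\rho)$ are homotopy equivalent to $\mcS(\emptyset)$, and if $\rho$ has rank at least $m$, then $\mcS(\rho)$ has $\rho$ as its least element.

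By compactness and Whitehead's theorem, it is enough to deform every finite subposet $P\subseteq\mcS(\rho)$ into $\mcS(\rho')$, keeping $P\cap\mcS(\rho')$ fixed. Let $\mcK$ be the union of the systems in $P$. We use induction on $\sum_{[V]\in\mcK}3^{\cross(V)}$.

If no $\mcK$-cut crosses $H$, then $\tau\mapsto\tau\cup\{[H]\}$ gives such a deformation by Lemma~\ref{lem:quillen}. Otherwise, choose $U$ as in Lemma~\ref{lem:surgery}. For $\tau\in P$, define
\[
s(\tau)\coloneqq\begin{cases}\tau\cup\{[U_+],[U_-]\}&\text{if }[U]\in\tau,\\ \tau&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad t(\tau)\coloneqq s(\tau)\setminus\{[U]\}.
\]
These are systems by the first two parts of Lemma~\ref{lem:surgery}. By the third part, $[U_\pm]\neq[U]$. As $\chi_U=\chi_{U_+}+\chi_{U_-}$, the rank of $t(\tau)$ is therefore at least that of $\tau$. No system contains both $[U]$ and $[H]$, so $[U]\notin\rho$, and $s$ and $t$ are the identity on $P\cap\mcS(\rho')$. Hence $s,t\colon P\to\mcS(\rho)$ are order-preserving maps with $\tau\subseteq s(\tau)\supseteq t(\tau)$, and they deform $P$ into $t(P)$ relative to $P\cap\mcS(\rho')$. As $3^{\cross(U_+)}+3^{\cross(U_-)}<3^{\cross(U)}$, the induction hypothesis applies to $t(P)$.
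\end{proof}

\subsection{The complex of independent systems}

Let $Y(\mcA)$ be the simplicial complex whose simplices are the non-empty systems $\sigma$ of rank $|\sigma|$, that is, those with linearly independent classes.

\begin{theorem}\label{thm:Y}
If there is a system of rank $m\geq1$, then $Y(\mcA)$ is $(m-2)$-connected.
\end{theorem}
\begin{proof}
Write $Y=Y(\mcA)$ and $\mcS=\mcS(\emptyset)$. Let $Z\subseteq Y\times\mcS$ be the poset of pairs $(\sigma,\tau)$ with $\sigma\subseteq\tau$. We apply Lemma~\ref{lem:quillen} to its two projections.

The preimage of $Y_{\geq\sigma}$ deformation retracts to a copy of $\mcS(\sigma)$ via $(\sigma',\tau)\mapsto(\sigma,\tau)$. It is contractible by Proposition~\ref{prop:contractible}, so $Z\simeq Y$.

The preimage of $\mcS_{\leq\tau}$ deformation retracts to the complex of independent subsets of $\tau$ via $(\sigma,\tau')\mapsto(\sigma,\tau)$. It is $(m-2)$-connected by Lemma~\ref{lem:matroid}. As $\mcS$ is contractible, $Z$ is $(m-2)$-connected.
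\end{proof}

\section{The base cases}\label{sec:base}

\subsection{Buildings}\label{sec:building}

Let $n\geq 2$. The \emph{Tits building} of $\ZZ^n$ is the poset of its proper non-trivial direct summands, or equivalently of the proper non-trivial subspaces of $\QQ^n$. The \emph{corank} of a subspace is its codimension. Given a basis $x_1,\dots,x_n$ of $\ZZ^n$, the summands $S_j=\langle x_1,\dots,x_j\rangle$ with $1\leq j\leq n-1$ form the \emph{standard chain}. Every chain lies in a $\GL_n(\ZZ)$-translate of it.

The Solomon--Tits Theorem says that the building is $(n-2)$-spherical. It also follows from Lemma~\ref{lem:retract}: let $Y$ be the complex of independent sets of at most $n-1$ linear forms on $\QQ^n$, and let $f(\sigma)$ be the common kernel of $\sigma$. The hypotheses hold by Lemma~\ref{lem:matroid}. The proof of Theorem~\ref{thm:C} will be the same, with cuts in place of linear forms.

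\subsection{Relative free factor complexes}\label{sec:ffc}

\paragraph{Standing assumptions}
For the rest of this section, $A=F_n\ast A_1\ast\dots\ast A_k$ is finitely generated and torsion-free, where $n\geq2$, $k\geq 0$ and the $A_i$ are non-trivial. We fix a basis $x_1,\dots,x_n$ of $F_n$ and set $\mcA=\{A_1,\dots,A_k\}$.

\medskip
We use two classical facts about a free product $C_1\ast\dots\ast C_r$, see \cite{Ser}. Firstly, $gC_ig^{-1}\cap C_j$ is trivial unless $i=j$ and $g\in C_i$. Secondly, by Kurosh's theorem, each subgroup $B$ is the free product of a free group and of the groups $B\cap gC_ig^{-1}$, where for each $i$, the element $g$ runs through suitable representatives of the double cosets $BgC_i$. In particular, a free factor that is contained in $B$ is a free factor of $B$.

Suppose that $A=B\ast D$ and that $B$ contains a conjugate of every $A_i$. Killing the $A_i$ gives $F_n\cong\bar B\ast D$, where $\bar B$ is the image of $B$. So $D$ is free and its rank depends only on the conjugacy class $[B]$. This rank is the \emph{corank} $\crk[B]$.

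\begin{definition}
The \emph{free factor complex of $A$ relative to $\mcA$} is the poset $\mcF=\mcF(A;\mcA)$ of conjugacy classes of free factors $B$ that contain a conjugate of every $A_i$ and satisfy $1\leq\crk[B]\leq n-1$. It is ordered by inclusion of representatives.
\end{definition}

The corank is strictly decreasing, because $B\leq B'$ implies that $B$ is a free factor of $B'$. Let $S_j\coloneqq\langle x_1,\dots,x_j\rangle\ast A_1\ast\dots\ast A_k$. We call $[S_1]<\dots<[S_{n-1}]$ the \emph{standard chain}. The next lemma is also contained in \cite[Section 4.2.2]{Bru}.

\begin{lemma}\label{lem:flags}
Every chain in $\mcF$ lies in the image of the standard chain under an automorphism of $A$ that restricts to a conjugation on each $A_i$.
\end{lemma}
\begin{proof}
Choose representatives $B_0<\dots<B_l$ and set $B_{l+1}=A$. For each $i$, choose $g_i$ with $g_iA_ig_i^{-1}\leq B_0$. If $B_0\cap gA_ig^{-1}\neq1$, then $B_0$ meets its conjugate by $gg_i^{-1}$ non-trivially, so $g\in B_0g_i$. Hence only one double coset contributes for each $i$ in Kurosh's theorem, and after changing the $g_i$, we have
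\[
B_0=g_1A_1g_1^{-1}\ast\dots\ast g_kA_kg_k^{-1}\ast D_0\qquad\text{and}\qquad B_j=B_{j-1}\ast D_j\quad(1\leq j\leq l+1).
\]
Killing the $A_i$ shows that $D_0\ast\dots\ast D_{l+1}\cong F_n$. Conjugate each $A_i$ by $g_i$ and send $x_1,\dots,x_n$ to bases of $D_0,\dots,D_{l+1}$, listed in this order.
\end{proof}

To pass from cuts to free factors, we use the following construction of Dunwoody \cite[Theorem 2.1]{Dun}. In the form stated here, it is the cubulation of a space with walls \cite{Nic} in the case where no two walls cross.

\begin{theorem}\label{thm:tree}
Let $\mcE$ be a set of pairwise nested, non-empty, proper subsets of a set $\Omega$. Assume that $\mcE$ is closed under complements and that any two points are separated by only finitely many of its members. Then there are a tree $T$ whose edges are the pairs $\{U,U^*\}\subseteq\mcE$ and a map $p$ from $\Omega$ to the vertices of $T$ such that $U$ and $U^*$ are the preimages of the two components of the complement of the edge $\{U,U^*\}$. Any group that acts on $\Omega$ and preserves $\mcE$ acts on $T$, and $p$ is equivariant.
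\end{theorem}

For a simplex $\sigma$ of $Y(\mcA)$, let $B_\sigma\coloneqq\{a\in A\mid Ua=U\text{ for all }[U]\in\sigma\}$.

\begin{lemma}\label{lem:dictionary}\leavevmode
\begin{enumerate}
\item Let $\sigma$ be a simplex of $Y(\mcA)$ with $m$ vertices. Then $A=B_\sigma\ast D$ with $D$ free of rank $m$. A subgroup $B\leq A$ is conjugate into $B_\sigma$ if and only if $\ell_U$ is bounded on $B$ for all $[U]\in\sigma$.
\item If $A=B\ast D$ with $D$ free of rank $m$, then there is a system of rank $m$ relative to $\{B\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A translate $gU$ separates $1$ from $a$ if and only if $g^{-1}\in U\symd Ua^{-1}$, so this happens for exactly $\ell_U(a)$ elements $g$. Hence Theorem~\ref{thm:tree} applies to the union of the orbits in $\sigma$. By Lemma~\ref{lem:finite}, the group $A$ acts on the resulting tree $T$ without inversions and with trivial edge stabilisers. Let $o=p(1)$. Then
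\begin{equation}\label{eq:length}
\ell_U(a)\text{ is the number of edges of the orbit $[U]$ on the geodesic from $o$ to $ao$.}
\end{equation}
In particular, $B_\sigma$ is the stabiliser of $o$.

The quotient $A\backslash T$ is a connected graph with edge set $\sigma$. Suppose that it has more than one vertex. Then the non-loop edges at any given vertex form a non-empty set that every closed path traverses an even number of times in total. By \eqref{eq:length}, the classes of these edges sum to zero, which contradicts independence. So the quotient is a rose with $m$ petals, and $A=B_\sigma\ast D$ by Bass--Serre theory. A subgroup $B$ is conjugate into $B_\sigma$ if and only if it fixes a vertex of $T$, that is, if and only if $Bo$ is bounded. By \eqref{eq:length}, this proves the first claim.

For the second claim, let $y_1,\dots,y_m$ be a basis of $D$. Let $T$ be the Bass--Serre tree with vertex set $A/B$ and with edges joining $aB$ to $ay_jB$, and let $o$ be the vertex $B$. Let $U_j$ be the set of all $a$ such that the edge from $o$ to $y_jo$ separates $ao$ from $o$. All translates of the $U_j$ are given by half-trees, so they are pairwise nested, and \eqref{eq:length} holds by the same count as above. Thus $\ell_{U_j}$ is finite and vanishes on $B$, and $\chi_{U_j}(y_i)=\delta_{ij}$.
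\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We apply Lemma~\ref{lem:retract} to the $(n-2)$-skeleton $Y$ of $Y(\mcA)$. By the second part of Lemma~\ref{lem:dictionary} for $B=A_1\ast\dots\ast A_k$, there is a system of rank $n$. So $Y$ is $(n-3)$-connected by Theorem~\ref{thm:Y}. By the first part, $f(\sigma)\coloneqq[B_\sigma]$ is an element of $\mcF$ of corank $|\sigma|$, and $f$ is clearly order-reversing.

Let $[B]\in\mcF$. As each $A_i$ is conjugate into $B$ and $\ell_U$ is subadditive, every cut relative to $\{B\}$ is a cut relative to $\mcA$. The first part of Lemma~\ref{lem:dictionary} therefore identifies $Y_{[B]}$ with the $(n-2)$-skeleton of $Y(\{B\})$. This is $(\crk[B]-2)$-connected by the second part and Theorem~\ref{thm:Y}.
\end{proof}

\section{Relative automorphism groups of RAAGs}\label{sec:raag}

\subsection{Invariant subgraphs and parabolic subgroups}\label{sec:parabolics}

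Subgraphs of $\Gamma$ are always full and are identified with their vertex sets. A subgraph $\Theta$ generates the \emph{special subgroup} $A_\Theta$, and killing all other vertices defines a retraction $r_\Theta\colon A_\Gamma\to A_\Theta$. An outer automorphism \emph{stabilises} a subgroup if some representative maps the subgroup onto itself. It \emph{acts trivially} on the subgroup if some representative restricts to the identity on it.

For vertices $v,w$, write $v\leq w$ if $\lk(v)\subseteq\st(w)$, and let $\Gamma_{\geq v}=\{w\mid v\leq w\}$. The group $\Out^0(A_\Gamma)$ is generated by inversions, transvections and partial conjugations. All we need to know about it is the following.

\begin{lemma}[{\cite[Proposition 3.3]{DW}}]\label{lem:out0}
An outer automorphism of $A_\Gamma$ lies in $\Out^0(A_\Gamma)$ if and only if it stabilises $A_{\Gamma_{\geq v}}$ for every vertex $v$.
\end{lemma}

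\paragraph{Notation and standing assumptions}
Let $\mcG$ and $\mcH$ be families of special subgroups. Let $O=\Out^0(A_\Gamma;\mcG,\mcH^t)$ be the group of all elements of $\Out^0(A_\Gamma)$ that stabilise each member of $\mcG$ and act trivially on each member of $\mcH$.

\medskip
Call a subgraph $\Theta$ \emph{invariant} if every element of $O$ stabilises $A_\Theta$. Write $v\preceq w$ if every invariant subgraph containing $v$ also contains $w$. As $\Gamma_{\geq v}$ is invariant, $v\preceq w$ implies $v\leq w$. Hence $\preceq$ is the preorder used in \cite{Bru}, namely the $\mcG$-ordering after all proper invariant special subgroups have been added to $\mcG$.

By a \emph{class}, we mean an equivalence class of this preorder. For a class $c$, let $\Gamma_{\succeq c}$ be the set of vertices $w$ with $v\preceq w$ for $v\in c$, and let $\Gamma_{\succ c}=\Gamma_{\succeq c}\setminus c$. The corresponding special subgroups are denoted by $A_{\succeq c}$ and $A_{\succ c}$.

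\begin{definition}[{\cite[Section 6.1]{Bru}}]
Fix an ordering $c=\{v_1,\dots,v_n\}$ of each class. For $1\leq j\leq n-1$, let $\Delta_c^j=\{v_1,\dots,v_j\}\cup\Gamma_{\succ c}$ and let $P_c^j$ be the stabiliser of $A_{\Delta_c^j}$ in $O$. The family $\mcP(O)$ consists of all the $P_c^j$, and $\rk(O)=\sum_c(|c|-1)$.
\end{definition}

\begin{lemma}\label{lem:invariant}\leavevmode
\begin{enumerate}
\item If $B$ and $gBg^{-1}$ both lie in $A_\Theta$, then conjugation by $g$ agrees on $B$ with conjugation by $r_\Theta(g)\in A_\Theta$.
\item If $B\leq A_\Theta$ is conjugate into $A_\Xi$, then it is conjugate into $A_{\Theta\cap\Xi}$ by an element of $A_\Theta$.
\item Intersections of invariant subgraphs are invariant. In particular, $\Gamma_{\succeq c}$ is invariant for every class $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two claims follow by applying $r_\Theta$. Let $\Theta$ and $\Xi$ be invariant and let $\Phi\in O$. By the second claim, $\Phi$ and $\Phi^{-1}$ have representatives $\phi$ and $\psi$ that map $A_{\Theta\cap\Xi}$ into itself. The automorphism $\phi\psi$ is inner, so by the first claim it maps $A_{\Theta\cap\Xi}$ onto itself. Hence so does $\phi$. Finally, $\Gamma_{\succeq c}$ is the intersection of the invariant subgraphs containing $c$.
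\end{proof}

\subsection{Local automorphisms}

For the rest of this section, fix a class $c=\{v_1,\dots,v_n\}$ with $n\geq2$. As $\preceq$ implies $\leq$, we have:
\begin{equation}\label{eq:commute}
\text{every vertex adjacent to a vertex of $c$ centralises $A_{\succeq c}$.}
\end{equation}

Call an automorphism of $A_\Gamma$ \emph{$c$-local} if it maps $A_\Theta$ onto itself for every subgraph $\Theta\supseteq\Gamma_{\succeq c}$, and restricts to a conjugation on $A_\Theta$ for every invariant $\Theta$ disjoint from $c$. These automorphisms form a group. Let $L_c$ be its image in $\Out(A_\Gamma)$.

\begin{lemma}\label{lem:local}
The group $L_c$ is contained in $O$, and in $P_d^j$ for all classes $d\neq c$ and all $j$.
\end{lemma}
\begin{proof}
An invariant subgraph either contains $\Gamma_{\succeq c}$ or is disjoint from $c$. So $L_c$ stabilises all invariant special subgroups. These include the members of $\mcG$ and the groups in Lemma~\ref{lem:out0}. If $A_\Theta\in\mcH$, then every subgraph of $\Theta$ is invariant. As $|c|\geq2$, no single vertex of $c$ is invariant, so $\Theta$ is disjoint from $c$ and $L_c$ acts trivially on $A_\Theta$. Hence $L_c\leq O$.

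Let $d\neq c$. If $\Gamma_{\succeq d}$ is disjoint from $c$, then $L_c$ acts trivially on $A_{\succeq d}$, which contains $A_{\Delta_d^j}$. Otherwise, $\Gamma_{\succeq c}\subseteq\Gamma_{\succ d}\subseteq\Delta_d^j$. In both cases, $L_c$ stabilises $A_{\Delta_d^j}$.
\end{proof}

\subsection{The complex of a class}

\begin{proposition}\label{prop:class}
There is a corank-preserving action of $O$ on a poset $X_c$, which is either the Tits building of $\ZZ^n$ or a relative free factor complex of dimension $n-2$, such that:
\begin{enumerate}
\item The stabiliser of the $j$-th element of the standard chain is $P_c^j$.
\item Every chain lies in an $L_c$-translate of the standard chain.
\end{enumerate}
\end{proposition}

In the proof, we always represent $\Phi\in O$ by an automorphism $\phi$ with $\phi(A_{\succeq c})=A_{\succeq c}$. By Lemma~\ref{lem:invariant}, this is possible, and the restriction of $\phi$ to $A_{\succeq c}$ is unique up to an inner automorphism of $A_{\succeq c}$. By the same lemma, subgroups of $A_{\succeq c}$ that are conjugate in $A_\Gamma$ are conjugate in $A_{\succeq c}$. There are two cases.

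\begin{proof}[Proof if two vertices of $c$ are adjacent]
By \eqref{eq:commute}, each of these two vertices is adjacent to all other vertices of $\Gamma_{\succeq c}$. Using \eqref{eq:commute} again, we see that $A_{\succeq c}$ is abelian. So conjugate subgroups of $A_{\succeq c}$ are equal. It follows that $\phi$ preserves $A_{\succeq d}$ for every class $d\subseteq\Gamma_{\succ c}$, and hence preserves $A_{\succ c}$. Thus $O$ acts on $A_{\succeq c}/A_{\succ c}\cong A_c\cong\ZZ^n$. Let $X_c$ be the building of this group, with basis $v_1,\dots,v_n$. The preimage of $S_j$ in $A_{\succeq c}$ is $A_{\Delta_c^j}$, which gives the first claim.

By \eqref{eq:commute}, every automorphism of $A_c$ extends to an automorphism of $A_\Gamma$ that fixes all vertices outside $c$. This extension is $c$-local, which gives the second claim.
\end{proof}

\begin{proof}[Proof if no two vertices of $c$ are adjacent]
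By \eqref{eq:commute}, all vertices of $c$ have the same link $\Lambda$, and $A_\Lambda$ centralises $A_{\succeq c}$. Call two (possibly equal) vertices outside $\Lambda\cup c$ \emph{linked} if they are adjacent or lie in a common invariant subgraph disjoint from $c$. The equivalence relation generated by this divides $\Gamma\setminus(\Lambda\cup c)$ into \emph{blocks}; these are relative components in the sense of \cite{DW}. The group $\bar A\coloneqq A_{\Gamma\setminus\Lambda}$ is the free product of $A_c\cong F_n$ and of the groups $A_K$, where $K$ runs through the blocks.

Let $K_1,\dots,K_k$ be the blocks that meet $\Gamma_{\succ c}$, and let $A_i\coloneqq A_{K_i\cap\Gamma_{\succ c}}$. The retraction $r\colon A_\Gamma\to\bar A$ maps $A_{\succeq c}$ onto the special subgroup
\[
Q\coloneqq A_{\Gamma_{\succeq c}\setminus\Lambda}=A_c\ast A_1\ast\dots\ast A_k ,
\]
which is finitely generated and torsion-free. We define $X_c\coloneqq\mcF(Q;\{A_1,\dots,A_k\})$, using the basis $v_1,\dots,v_n$ of $A_c$.

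\smallskip
\emph{The map to $\Out(Q)$.} The group $\phi(A_\Lambda)$ centralises $\phi(A_{\succeq c})=A_{\succeq c}$. So its image under $r$ centralises $v_1$ and $v_2$ in the free product $\bar A$, and is therefore trivial. The same holds for $\phi^{-1}$. As $\ker r$ is the normal closure of $A_\Lambda$, it follows that $\phi$ induces an automorphism $\bar\phi$ of $\bar A$. It satisfies $\bar\phi(Q)=Q$, and we obtain a homomorphism $O\to\Out(Q)$. The preimage of $S_j\leq Q$ in $A_{\succeq c}$ is $A_{\Delta_c^j}$, so the stabiliser of $[S_j]$ is $P_c^j$.

\smallskip
\emph{The action on $X_c$.} We claim that for linked vertices $y$ and $y'$, the elements $\bar\phi(y)$ and $\bar\phi(y')$ lie in a common conjugate of some $A_K$. If $y$ and $y'$ are adjacent, these elements generate a copy of $\ZZ^2$ and the claim follows from Kurosh's theorem. Otherwise, $y$ and $y'$ lie in an invariant $\Theta$ disjoint from $c$. Then $\Theta\setminus\Lambda$ lies in a single block, and $\bar\phi(A_{\Theta\setminus\Lambda})=r(\phi(A_\Theta))$ is conjugate to $A_{\Theta\setminus\Lambda}$. This proves the claim.

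Every vertex of $K_i$ is linked to some vertex. This is clear if $|K_i|\geq2$. If $K_i=\{y\}$, then the class $d$ of $y$ lies in $\Gamma_{\succ c}$, so $\Gamma_{\succeq d}$ is disjoint from $c$ and links $y$ to itself. Distinct conjugates of the groups $A_K$ intersect trivially, so the claim implies that all of $\bar\phi(A_{K_i})$ lies in one conjugate of some $A_K$. By Lemma~\ref{lem:invariant}, the subgroup $\bar\phi(A_i)$ is then conjugate in $Q$ into $A_{K\cap\Gamma_{\succ c}}$. This group is non-trivial, so it is one of $A_1,\dots,A_k$. The same holds for $\bar\phi^{-1}$. Hence $\bar\phi$ permutes the free factors of $Q$ that contain a conjugate of every $A_i$, and it preserves the ranks of their complements. So $O$ acts on $X_c$ preserving coranks, and the first assertion of the proposition holds.

\smallskip
\emph{Extending automorphisms.} Let $\alpha$ be an automorphism of $Q$ that restricts to conjugation by $g_i\in Q$ on each $A_i$. For a vertex $y$ of $\Gamma$, define
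\[
\hat\alpha(y)\coloneqq\begin{cases}\alpha(y)&\text{if }y\in c,\\ g_iyg_i^{-1}&\text{if }y\in K_i,\\ y&\text{otherwise.}\end{cases}
\]
Every edge of $\Gamma$ lies in $\Lambda\cup\{v_j\}$ for some $j$ or in $\Lambda\cup K$ for some block $K$. As $Q$ centralises $A_\Lambda$, the formula defines an endomorphism of $A_\Gamma$ that restricts to a conjugation on each $A_{\Lambda\cup K}$. It restricts to $\alpha$ on $Q$. The same formula for $\alpha^{-1}$, with the elements $\alpha^{-1}(g_i)^{-1}$ in place of the $g_i$, gives its inverse.

Both $\hat\alpha$ and its inverse send each vertex $y$ into $\langle y,Q\rangle$, so they preserve $A_\Theta$ for all $\Theta\supseteq\Gamma_{\succeq c}$. An invariant subgraph disjoint from $c$ lies in $\Lambda$ or in some $\Lambda\cup K$, where $\hat\alpha$ is a conjugation. So $\hat\alpha$ is $c$-local. It acts on $X_c$ as $\alpha$ does, and the second assertion follows from Lemma~\ref{lem:flags}.
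\end{proof}

\section{Sphericity and Cohen--Macaulayness}\label{sec:proof}

\subsection{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $X$ be the join of the $X_c$ over all classes $c$ with $|c|\geq2$. Let $s_c^j$ be the $j$-th element of the standard chain of $X_c$, and let $C$ be the simplex of $X$ spanned by all the $s_c^j$. By Proposition~\ref{prop:class}, the group $O$ acts on $X$, the vertices of $C$ lie in distinct orbits, and the stabiliser of $s_c^j$ is $P_c^j$. These stabilisers are pairwise distinct: the element of $L_c$ constructed above from the transposition of $v_j$ and $v_{j+1}$ fixes all vertices of $C$ except $s_c^j$.

A simplex of $X$ consists of one chain in each $X_c$. We move these chains into $C$ one class after another, using an element of $L_c$ for the class $c$. By Lemma~\ref{lem:local}, this does not disturb the chains that were moved earlier. So every simplex of $X$ lies in a translate of $C$.

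It follows that $\Phi P_c^j\mapsto\Phi s_c^j$ is an equivariant bijection from the vertices of $\CC(O,\mcP(O))$ to those of $X$. A set of cosets contains a common element $\Phi$ if and only if the corresponding vertices all lie in $\Phi C$. Hence this bijection is an isomorphism of simplicial complexes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Section~\ref{sec:building} and Theorem~\ref{thm:C}, each $X_c$ is $(|c|-2)$-spherical. So their join is spherical of dimension $\sum_c(|c|-1)-1=\rk(O)-1$. (If $\rk(O)=0$, the complex is empty.)
\end{proof}

\subsection{Cohen--Macaulayness}

A $d$-dimensional complex is \emph{homotopy Cohen--Macaulay} if it is $d$-spherical and the link of every $s$-simplex is $(d-s-1)$-spherical. With Theorem~\ref{thm:B} at hand, the description of links in \cite[Section 4.2.5]{Bru} gives this property directly.

\begin{corollary}[{\cite[Section 8.1]{Bru}}]
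The complex $\CC(O,\mcP(O))$ is homotopy Cohen--Macaulay.
\end{corollary}
\begin{proof}
It suffices to consider a face $\sigma$ of the simplex $C\subseteq X$. Its link is a join of open intervals in the posets $X_c$, where we add to each $X_c$ a least element $s_c^0$ and a greatest element $s_c^{|c|}$. We claim that the interval between $s_c^i$ and $s_c^j$ is $(j-i-2)$-spherical. If $j-i=1$, it is empty. Otherwise, in a building, it is the building of $S_j/S_i$. In $\mcF(Q;\mcA)$, it is $\mcF(S_j;\{S_i\})$ for $i\geq1$ and $\mcF(S_j;\mcA)$ for $i=0$. Indeed, a subgroup of $S_j$ is a free factor of $S_j$ if and only if it is one of $Q$, and as $S_j$ is a retract of $Q$, its subgroups are conjugate in $S_j$ if they are conjugate in $Q$. This proves the claim. The numbers $j-i-1$ add up to $\rk(O)-|\sigma|$, so the link is $(\rk(O)-|\sigma|-1)$-spherical.
\end{proof}

\section{Closing comments}\label{sec:closing}

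\paragraph{A description by subgroups of $A_\Gamma$}
In \cite[Section 9]{Bru}, the vertices of $\CC(O,\mcP(O))$ are identified with the $O$-translates of the conjugacy classes $[A_{\Delta_c^j}]$, and it is left open how to describe the simplices in these terms. The proof of Theorem~\ref{thm:B} gives such a description. A set of vertices spans a simplex if and only if, for each class $c$, those belonging to $c$ form a chain under inclusion up to conjugacy.

\paragraph{Torsion}
Br\"uck proves Theorem~\ref{thm:C} for all finitely generated groups \cite[Theorem D]{Bru}. We use torsion-freeness in Lemma~\ref{lem:finite}, to ensure that cuts have trivial stabilisers, and we do not recover the case of groups with torsion. This is no restriction for Theorem~\ref{thm:A}, where only RAAGs occur.

\begin{thebibliography}{HOP14}

\bibitem[Bj\"o95]{Bjo} A.~Bj\"orner, \emph{Topological methods}, in: Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

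\bibitem[Br\"u22]{Bru} B.~Br\"uck, \emph{Between buildings and free factor complexes: a Cohen--Macaulay complex for Out(RAAGs)}, J. London Math. Soc. 105 (2022), 251--307. arXiv:1906.05606.

\bibitem[BG20]{BG} B.~Br\"uck and R.~Gupta, \emph{Homotopy type of the complex of free factors of a free group}, Proc. London Math. Soc. 121 (2020), 1737--1765. arXiv:1810.09380.

\bibitem[BP24]{BP} B.~Br\"uck and K.~I.~Piterman, \emph{Connectivity of partial basis complexes of freely decomposable groups}, arXiv:2410.17121.

\bibitem[DW19]{DW} M.~B.~Day and R.~D.~Wade, \emph{Relative automorphism groups of right-angled Artin groups}, J. Topology 12 (2019), 759--798. arXiv:1712.01583.

\bibitem[Dun79]{Dun} M.~J.~Dunwoody, \emph{Accessibility and groups of cohomological dimension one}, Proc. London Math. Soc. 38 (1979), 193--215.

\bibitem[GL07]{GL} V.~Guirardel and G.~Levitt, \emph{The outer space of a free product}, Proc. London Math. Soc. 94 (2007), 695--714.

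\bibitem[Hat95]{Hat} A.~Hatcher, \emph{Homological stability for automorphism groups of free groups}, Comment. Math. Helv. 70 (1995), 39--62.

\bibitem[HV98]{HV} A.~Hatcher and K.~Vogtmann, \emph{The complex of free factors of a free group}, Quart. J. Math. Oxford 49 (1998), 459--468. Corrected version: arXiv:2203.15602.

\bibitem[HOP14]{HOP} S.~Hensel, D.~Osajda and P.~Przytycki, \emph{Realisation and dismantlability}, Geom. Topol. 18 (2014), 2079--2126. arXiv:1205.0513.

\bibitem[Kr\"o10]{Kro} B.~Kr\"on, \emph{Cutting up graphs revisited -- a short proof of Stallings' structure theorem}, Groups Complex. Cryptol. 2 (2010), 213--221. arXiv:1003.1096.

\bibitem[Nic04]{Nic} B.~Nica, \emph{Cubulating spaces with walls}, Algebr. Geom. Topol. 4 (2004), 297--309.

\bibitem[Qui78]{Qui} D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978), 101--128.

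\bibitem[Ser80]{Ser} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sol69]{Sol} L.~Solomon, \emph{The Steinberg character of a finite group with $BN$-pair}, in: Theory of Finite Groups, Benjamin, 1969, 213--221.

\end{thebibliography}
\end{document}
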